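\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Best constants in weighted estimates]{Best constants in weighted square function estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p\le 2$ and every value of the $A_p$ characteristic, we find the best constant in the weighted $L^p$ inequality for the martingale square function. The filtration is arbitrary and the martingales may have jumps. For $p=2$ and characteristic $c$, the constant is $(\sqrt c+\sqrt{c-1})^2$. For $p>2$ we prove a bound with the optimal power of the characteristic and a multiplicative constant which is less than four times the optimal one. We also find the best constant in the reverse inequality for $p\ge2$. The proofs use explicit Bellman functions and need no extrapolation.
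\end{abstract}

\maketitle

\section{Introduction}

In \cite{BO2}, Ba\~nuelos and Os\k ekowski considered filtrations on which all martingales are continuous. They proved that the norm of the square function on $L^p(W)$ is at most $K_p[W]_{A_p}^{\max\{1/2,1/(p-1)\}}$, with $K_p=553/(p-1)$ for $p\le3$ and $K_p=189\sqrt p$ for $p\ge3$. In this paper we drop the continuity assumption and, for $1<p\le2$, replace their bound by the optimal function of $p$ and $[W]_{A_p}$. For $p>2$ we determine the optimal $K_p$ up to a factor of four.

We begin with the notation. Let $(\Omega,\F,\Pro)$ be a probability space with a filtration $(\F_t)_{t\ge0}$ satisfying the usual conditions; discrete time is a special case. For a real, uniformly integrable c\`adl\`ag martingale $X$, put $S(X)=[X,X]_\infty^{1/2}$, where the square bracket includes the term $X_0^2$ (see \cite{DM}). A weight is a positive integrable random variable $W$, and $\|f\|_{L^p(W)}=(\E|f|^pW)^{1/p}$. Given $1<p<\infty$ and $p'=p/(p-1)$, we write
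$$V=W^{1-p'},\qquad W_t=\E(W|\F_t),\qquad V_t=\E(V|\F_t).$$
We call $W$ an $A_p$ weight if $[W]_{A_p}=\sup_t\|W_tV_t^{p-1}\|_\infty$ is finite.

The function $r\mapsto r(p-r)^{p-1}$ decreases on $[1,p]$. Hence for each $c\ge1$ there is exactly one $r=r(p,c)\in[1,p)$ such that
\begin{equation}\label{defr}
c\,r(p-r)^{p-1}=(p-1)^{p-1},
\end{equation}
and $r\to p$ as $c\to\infty$. Set
\begin{equation}\label{defC}
C_p(c)=\frac{r}{p-r}=\frac{r^{p'}}{p-1}\,c^{1/(p-1)}.
\end{equation}
Here is our main result. Optimality always refers to constants valid for all filtrations.

\begin{theorem}\label{mainthm}
Let $W$ be an $A_p$ weight and let $X$ be a uniformly integrable martingale with $X_\infty\in L^p(W)$.

{\rm(i)} If $1<p\le2$, then
\begin{equation}\label{main1}
\|S(X)\|_{L^p(W)}\le C_p\big([W]_{A_p}\big)\,\|X_\infty\|_{L^p(W)}.
\end{equation}
The constant is the best possible for each such $p$ and each value of $[W]_{A_p}$.

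{\rm(ii)} For all $1<p<\infty$,
\begin{equation}\label{main2}
\|S(X)\|_{L^p(W)}\le K_p[W]_{A_p}^{\max\{1/2,1/(p-1)\}}\|X_\infty\|_{L^p(W)},
\end{equation}
where
$$K_p=\begin{cases}
p^{p'}/(p-1)&\mbox{if }1<p\le2,\\
3.2\,p^{p'}/(p-1)&\mbox{if }2<p\le3,\\
5.5\sqrt p&\mbox{if }p>3.
\end{cases}$$
For $p\le2$ the constant $K_p$ is the best possible. For $p>2$ it is less than four times the best possible.
\end{theorem}

Note that $p^{p'}\le4$ for $p\le2$, and that
$$C_2(c)=\big(\sqrt c+\sqrt{c-1}\big)^2.$$
Since $C_p(1)=1/(p-1)$, part (i) contains Burkholder's sharp unweighted inequality \cite{Bu1}. The other sharp half of his theorem, $\|X_\infty\|_p\le(p-1)\|S(X)\|_p$ for $p\ge2$, also has an exact weighted form.

\begin{corollary}\label{rev}
Let $2\le p<\infty$ and let $W$ be an $A_p$ weight. Every uniformly integrable martingale $X$ satisfies
$$\|X_\infty\|_{L^p(W)}\le C_{p'}\big([W]_{A_p}^{p'-1}\big)\|S(X)\|_{L^p(W)}.$$
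The constant is the best possible for each such $p$ and each value of $[W]_{A_p}$.
\end{corollary}

Let us compare these statements with earlier work. The exponent in \eqref{main2} goes back to Cruz-Uribe, Martell and P\'erez \cite{CMP} in the dyadic case. For continuous martingales, an explicit bound at $p=2$ was given in \cite{BO1}, before \cite{BO2}. For arbitrary atomic filtrations and $p=2$, linear bounds in both directions, with optimal exponents, are in \cite{DIPTV}. For general martingales, the optimal exponent follows from the work of Domelevo, Petermichl and \v Skreb \cite{DPS} when $p\le2$. Chen, Jiao, Quan and Wu \cite{CJQW} recently obtained it for all $p$, with an unspecified constant depending on $p$. Wollgast and Zorin-Kranich \cite{WZ} have an explicit estimate which leads to the larger exponent $1/2+1/(p-1)$, although for a fixed characteristic and very large $p$ it is numerically smaller than \eqref{main2}.

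To our knowledge, the exact constant in \eqref{main1} was not known for any value $[W]_{A_p}>1$. The closest exact result is Os\k ekowski's theorem for the maximal function \cite{Os1,Os2}. The equation \eqref{defr} comes from that work, where the best constant is $p/(p-r)=C_p(c)+1$.

Two questions are left open. First, we do not find the exact constant in the upper bound for $p>2$. The inequality \eqref{main1} fails for every such $p$, because then $C_p(1)<1$. Second, our extremal martingales have jumps, so we do not claim optimality within the smaller class considered in \cite{BO2}.

As in \cite{BO2}, the martingale estimates pass to Littlewood--Paley functions. Let $u_f$ be the Poisson extension of $f\in L^1(\T)$ to the unit disc $\mathbb D$, and let
$$g_*(f)(e^{i\theta})^2=\frac1\pi\int_{\mathbb D}\frac{1-|z|^2}{|z-e^{i\theta}|^2}\ln\frac1{|z|}\,|\nabla u_f(z)|^2\,dz,$$
where $dz$ is area measure. For a weight $w$ on $\T$, put $[w]_{A_{p,\T}}=\sup_{\mathbb D}u_w(u_{w^{1-p'}})^{p-1}$.

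\begin{theorem}\label{circle}
Let $2\le p<\infty$ and $c=[w]_{A_{p,\T}}<\infty$. For real $f\in L^p(w)$,
$$\|g_*(f)\|_{L^p(w)}\le K_p\,c^{\max\{1/2,1/(p-1)\}}\|f\|_{L^p(w)},$$
with $K_p$ as in Theorem \ref{mainthm}. For $p=2$ the constant can be replaced by $(\sqrt c+\sqrt{c-1})^2$.
\end{theorem}

Section \ref{small} contains the main argument, the construction of a Bellman function for \eqref{main1}. In Section \ref{large} a second, simpler function handles $p>2$. Section \ref{sharp} gives the examples and the proof of Corollary \ref{rev}, and Section \ref{LP} gives the proof of Theorem \ref{circle}.

\section{The proof of Theorem \ref{mainthm} for $1<p\le2$}\label{small}

\subsection{On the method of proof}
We first make some reductions, valid for all $1<p<\infty$. Let $[W]_{A_p}\le c$. Since $C_p$ is continuous, we may assume that $c>1$.

The bracket $[X,X]_t$ is a limit in probability of sums of squared increments. By Fatou's lemma, it suffices to consider a finite filtration $\F_0\subset\dots\subset\F_N=\F$, so that $X_N=X_\infty$ and $W_N=W$, and to estimate $S_N(X)$, where
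$$S_n^2(X)=|X_0|^2+\sum_{j=1}^n|X_j-X_{j-1}|^2.$$
Truncating $X_N$ and using Fatou's lemma again, we may assume that $X$ is bounded.

We may also assume that $W$ and $1/W$ are bounded. Indeed, for $\delta>0$ the reverse Minkowski inequality gives
$$\E\big((W+\delta)^{1-p'}\big|\F_n\big)^{1-p}\ge V_n^{1-p}+\delta\ge(W_n+\delta)/c.$$
Thus adding a positive constant does not increase the characteristic. Apply this to $W$ and then to the $A_{p'}$ weight $(W+\delta)^{1-p'}$. The weight $((W+\delta)^{1-p'}+\delta)^{1-p}$ so obtained has $A_p$ characteristic at most $c$ and is bounded above and away from zero. It does not exceed $W+\delta$ and tends to $W$ as $\delta\to0$, so we can pass to the limit.

For the rest of this section, let $1<p\le2$. We allow $X$ to take values in $\R^d$. Adding a small constant coordinate, we may then assume that $|X_n|$ is bounded away from zero. Besides $X$, $S^2(X)$, $W$ and $V$, we follow two running maxima:
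$$M_n=\max_{j\le n}|X_j|,\qquad L_n=\max_{j\le n}W_j|X_j|^{p-1}.$$
The resulting process lives in the set $\mathcal D$ of all $(x,y,w,v,m,\ell)$ with $x\in\R^d\setminus\{0\}$, $y\ge0$, $w,v>0$ and
$$1\le wv^{p-1}\le c,\qquad |x|\le m,\qquad w|x|^{p-1}\le\ell.$$
We look for a smooth function $B$ with three properties on $\mathcal D$.

\smallskip
1$^\circ$ (Initial condition) $B(x,|x|^2,w,v,|x|,w|x|^{p-1})\le0$.

2$^\circ$ (Majorization) There is $\lambda>0$ such that, whenever $wv^{p-1}=1$,
$$B(x,y,w,v,m,\ell)\ge\lambda w\big(y^{p/2}-C_p(c)^p|x|^p\big).$$

3$^\circ$ (Concavity) Let $P=(x,y,w,v,m,\ell)$ and $P'=(x',y',w',v',m',\ell')$ be points of $\mathcal D$ with
$$y'=y+|x'-x|^2,\qquad m'=m\vee|x'|,\qquad \ell'=\ell\vee w'|x'|^{p-1}.$$
Then
$$B(P')\le B(P)+B_x(P)\cdot(x'-x)+B_w(P)(w'-w)+B_v(P)(v'-v).$$

\begin{lemma}
If such a function exists, then $\|S_N(X)\|_{L^p(W)}\le C_p(c)\|X_N\|_{L^p(W)}$.
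\end{lemma}
\begin{proof}
The points $P_n=(X_n,S_n^2(X),W_n,V_n,M_n,L_n)$ stay in a compact subset of $\mathcal D$. By 3$^\circ$, $(B(P_n))$ is a supermartingale. Hence $\E B(P_N)\le\E B(P_0)\le0$ by 1$^\circ$. Since $W_NV_N^{p-1}=1$, the claim follows from 2$^\circ$.
\end{proof}

The following remarks explain the formula for $B$ and are not used in the proof. For $p=2$ and fixed $\ell$, the expression $w(\alpha y-|x|^2)-\mu\ell^2/w$ has the required concavity when $\mu(1-\alpha)=1$, as one sees by completing a square. For $p<2$ we replace $\ell$ by $\ell m^{2-p}$ and multiply by $m^{p-2}$. Dividing by a power of the maximal function is a familiar device in proofs of Davis-type inequalities; see \cite{Bu2,WZ}. We then add multiples of $wm^p$, $v\ell^{p'}$ and $\ell|x|$. The coefficients are dictated by the first example of Section \ref{sharp}: the completed square should vanish along its jump, and $B_m$ and $B_\ell$ should vanish at both ends of the jump.

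\subsection{A special function}
Let $r=r(p,c)\in(1,p)$ and put
$$\theta=\frac rp,\quad s=1-\theta,\quad \kappa=1-rs,\quad \mu=\frac{r\theta}{r-1},\quad \nu=\frac{\theta(1-ps)}s,\quad \alpha=1-\frac1\mu.$$
Then $C_p(c)=\theta/s$, $0<s<1/p'\le1/p$, $0<\kappa<1$ and $\nu>0$. Moreover,
\begin{equation}\label{par1}
\mu-1=\frac\kappa{r-1},\qquad 1+\nu=\frac\kappa s,\qquad \alpha=\frac\kappa{r\theta},\qquad r-1+s=(p-1)\theta.
\end{equation}
In particular $\mu>1$, $0<\alpha<1$ and
\begin{equation}\label{par2}
\frac1{\mu-1}+\frac1{1+\nu}=\frac{p-1}{r\alpha}.
\end{equation}
Define
\begin{equation}\label{defB}
\begin{split}
B(x,y,w,v,m,\ell)={}&wm^{p-2}(\alpha y-|x|^2)-\mu\frac{\ell^2m^{2-p}}w+\frac{2-p}p(\mu-1)wm^p\\
&+\frac{2(\mu+\nu)}{p'}\,c^{1-p'}v\ell^{p'}-2\nu\ell|x|.
\end{split}
\end{equation}
This function is homogeneous of degree $p$ in $(x,y^{1/2},m,\ell^{1/(p-1)})$. We analyze it by means of the following functions of $\xi,\zeta>0$:
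\begin{align*}
F(\xi)&=\xi^2-\frac2p\xi^p+\frac{2-p}p,\\
G(\zeta)&=\frac2{p'}\zeta^p-\zeta^{2p-2}+\frac{2-p}p,\\
D(\xi,\zeta)&=\frac2p\xi^p+\frac2{p'}\zeta^p-2\xi\zeta^{p-1}.
\end{align*}
Differentiation shows that $F$ and $G$ are nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$, with $F(1)=G(1)=0$. Likewise, $D(\xi,\cdot)$ decreases on $(0,\xi]$ and increases on $[\xi,\infty)$, with $D(\xi,\xi)=0$. So all three functions are nonnegative. They are related by
\begin{equation}\label{FGD}
F(\xi)=G(\zeta)-D(\xi,\zeta)+(\xi-\zeta^{p-1})^2.
\end{equation}
The next estimate is the key to both 2$^\circ$ and 3$^\circ$.

\begin{lemma}\label{key}
If $a,b>0$ and $(p-1)T\ge\max\{1,\xi,\zeta\}^{2-p}$, then
$$(\xi-\zeta^{p-1})^2\le\Big(\frac{T-1}a+\frac Tb\Big)\big(aG(\zeta)+bD(\xi,\zeta)\big).$$
\end{lemma}
\begin{proof}
The function $u\mapsto D(u,\zeta)$ and its derivative vanish at $\zeta$. Its second derivative is $2(p-1)u^{p-2}\ge2/T$ for $u$ between $\xi$ and $\zeta$. Hence $(\xi-\zeta)^2\le TD(\xi,\zeta)$. Next, $G'(u)=2(p-1)u^{p-2}(u-u^{p-1})$ and $(u-1)G'(u)\ge0$, so
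$$(\zeta-\zeta^{p-1})^2=\int_1^\zeta\Big(\frac{u^{2-p}}{p-1}-1\Big)G'(u)\,du\le(T-1)G(\zeta).$$
Now use the triangle and Cauchy--Schwarz inequalities.
\end{proof}

We also need a second form of $B$. With $z=(\ell/w)^{1/(p-1)}$, the formula \eqref{defB} reads
\begin{equation}\label{second}
\begin{split}
B={}&w\Big[\alpha ym^{p-2}-\frac{2(1+\nu)}p|x|^p+R(|x|,m,z)\Big]\\
&-\frac{2(\mu+\nu)}{p'}\,\ell^{p'}\big(w^{1-p'}-c^{1-p'}v\big),
\end{split}
\end{equation}
where
$$R(\xi,m,z)=m^p\big(\mu G(z/m)-F(\xi/m)\big)+\nu D(\xi,z).$$
The condition $wv^{p-1}\le c$ says exactly that $w^{1-p'}-c^{1-p'}v\ge0$.

\begin{lemma}
The function $B$ satisfies 1$^\circ$ and 2$^\circ$.
\end{lemma}
\begin{proof}
At the point in 1$^\circ$ we have $m=z=|x|$, so $R=0$. Since $\alpha<1<2(1+\nu)/p$, the condition follows from \eqref{second}.

For 2$^\circ$, let $wv^{p-1}=1$ and, by homogeneity, $m=1$. Write $|x|=s\xi$ and $\ell/w=\zeta^{p-1}/r$, so that $\xi\le1/s$. By \eqref{defr},
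$$\frac{c^{1-p'}v\ell^{p'}}{w}=c^{1-p'}r^{-p'}\zeta^p=\frac{s}{(p-1)\theta}\,\zeta^p.$$
Put
$$a=\frac{\mu}{r^2}=\frac1{p(r-1)},\qquad b=\frac{\nu s}r=\frac1p-s.$$
From \eqref{par1} we get
$$\frac{(\mu+\nu)s}{(p-1)\theta}=\mu-1=a+b,\qquad b+s^2=\alpha\theta^2=\frac\kappa p.$$
Substitution in \eqref{defB} now gives
$$\frac Bw=\frac\kappa p\Big(\frac y{\theta^2}+\frac{2-p}p-\frac2p\xi^p\Big)+Q,\qquad Q=aG(\zeta)+bD(\xi,\zeta)-s^2F(\xi).$$
Because $F(y^{1/2}/\theta)\ge0$, the first summand is at least $2\kappa p^{-2}\theta^{-p}(y^{p/2}-C_p(c)^p|x|^p)$. It remains to show that $Q\ge0$.

On $[1/s,\infty)$, $Q$ is a nondecreasing function of $\zeta$, so we may assume that $\zeta\le1/s$. By \eqref{FGD},
\begin{equation}\label{Q}
Q=(a-s^2)G(\zeta)+(b+s^2)D(\xi,\zeta)-s^2(\xi-\zeta^{p-1})^2.
\end{equation}
The coefficient $a-s^2$ is positive, and in fact
\begin{equation}\label{as}
(r-1)(a-s^2)=\frac1p-(r-1)s^2>s-(p-1)s\ge(2-p)s\kappa.
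\end{equation}
The AM--GM inequality gives $s^{p-2}\le p-1+(2-p)/s$. Hence Lemma \ref{key} applies with $T=1+\frac{2-p}{(p-1)s}$. For this $T$, using \eqref{as},
$$\frac{s^2(T-1)}{a-s^2}=\frac{(2-p)s}{(p-1)(a-s^2)}\le\frac{r-1}{(p-1)\kappa}=1-\frac{s^2T}{b+s^2}.$$
Thus Lemma \ref{key}, with the coefficients $a-s^2$ and $b+s^2$, shows that \eqref{Q} is nonnegative.
\end{proof}

\begin{lemma}
The function $B$ satisfies 3$^\circ$.
\end{lemma}
\begin{proof}
By homogeneity, let $m=1$. Then $w|x|\le w|x|^{p-1}\le\ell$. Put $h=x'-x$, $\bar x=wx/w'$ and
$$\Delta=|x'-\bar x|^2+(\mu-1)|x-\bar x|^2-\alpha|h|^2=\mu\,|x-\bar x+h/\mu|^2\ge0.$$
Let $\tilde P=(x',y',w',v',1,\ell)$. This point may lie outside $\mathcal D$, but \eqref{defB} and \eqref{second} still make sense there.

\smallskip
\emph{Step 1. The maxima are frozen.} We have
\begin{align*}
w'(\alpha y'-|x'|^2)&=w'(\alpha y-|x|^2)-2wx\cdot h-w'\big(|h|^2/\mu+2h\cdot(x-\bar x)\big),\\
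\frac{\ell^2}{w'}-\frac{\ell^2}w+\frac{\ell^2(w'-w)}{w^2}&=\frac{\ell^2(w'-w)^2}{w^2w'}\ge w'|x-\bar x|^2.
\end{align*}
The last three terms of \eqref{defB} are concave in $(x,w,v)$. Therefore
$$B(\tilde P)\le B(P)+B_x(P)\cdot h+B_w(P)(w'-w)+B_v(P)(v'-v)-w'\Delta.$$

\emph{Step 2. The maxima are updated.} It remains to prove that $B(P')-B(\tilde P)\le w'\Delta$. Write
$$\xi=|x'|,\qquad \eta=\ell/w',\qquad \zeta=\eta^{1/(p-1)}.$$
The variable $z$ equals $\zeta$ at $\tilde P$ and $\xi\vee\zeta$ at $P'$. The second line of \eqref{second}, including its sign, is nonincreasing in $\ell$. So it suffices to show that
\begin{equation}\label{update}
R(\xi,1,\zeta)-R(\xi,m',\xi\vee\zeta)+\alpha y'\big(1-(m')^{p-2}\big)+\Delta\ge0.
\end{equation}
Suppose that $\xi\le1$, so that $m'=1$. If $\zeta\ge\xi$, the left side of \eqref{update} is $\Delta$. If $\zeta<\xi$, then \eqref{update} holds because $G$ and $D(\xi,\cdot)$ are nonincreasing on $[\zeta,\xi]$.

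Now let $\xi>1$, so that $m'=\xi$. Put $t=\xi^{2-p}\ge1$ and define $\rho$ by
$$\frac1\rho+\frac1{\mu-1}=\frac t\alpha.$$
Since $1+1/(\mu-1)=1/\alpha$, we have $0<\rho\le1$. By the Cauchy--Schwarz inequality,
$$\frac\alpha t|h|^2\le\rho|x'-\bar x|^2+(\mu-1)|x-\bar x|^2.$$
As $y'\ge|h|^2$ and $|\bar x|\le\eta$, this yields
$$\alpha y'(1-1/t)+\Delta\ge(1-\rho)|x'-\bar x|^2\ge(1-\rho)(\xi-\eta)_+^2.$$
Hence \eqref{update} will follow from
$$\Gamma:=R(\xi,1,\zeta)-R(\xi,\xi,\xi\vee\zeta)+(1-\rho)(\xi-\eta)_+^2\ge0.$$

If $\zeta\le\xi$, then $\eta\le\xi$ and $R(\xi,\xi,\xi)=0$. By \eqref{FGD},
$$\Gamma=(\mu-1)G(\zeta)+(1+\nu)D(\xi,\zeta)-\rho(\xi-\eta)^2.$$
This is nonnegative by Lemma \ref{key} with $T=t/(p-1)$, because \eqref{par2} gives
$$\frac{T-1}{\mu-1}+\frac T{1+\nu}=\frac t{r\alpha}-\frac1{\mu-1}\le\frac1\rho.$$

If $\zeta\ge\xi$, then $R(\xi,1,\zeta)-R(\xi,\xi,\zeta)$ equals $\mu(t-1)\eta^2$ plus a function of $\xi$ alone. Also $\xi=t\xi^{p-1}\le t\eta$. Consequently,
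$$\frac{\partial\Gamma}{\partial\eta}=2\mu(t-1)\eta-2(1-\rho)(\xi-\eta)_+\ge0.$$
So $\Gamma$ is at least its value at $\zeta=\xi$, which is nonnegative by the previous case.
\end{proof}

This proves \eqref{main1}, even for $\R^d$-valued martingales. Since $r<p$ in \eqref{defC}, we also obtain \eqref{main2} for $p\le2$.

\section{The proof of Theorem \ref{mainthm} for $p>2$}\label{large}

We keep the reductions to a finite filtration and to bounded $X$, $W$ and $1/W$. In this section $X$ is real. Our first lemma plays the role that sparse domination has in \cite{CJQW}, but it has a small explicit constant.

\begin{lemma}\label{tri}
Let $X^+$, $X^-$ and $Z$ be positive martingales, bounded above and away from zero. Put $\Theta_n=\max_{j\le n}Z_j(X_j^++X_j^-)^2$. Then
$$\E\,S_N^2(X^+-X^-)Z_N\le12\cdot2^{1/3}\,\E\Theta_N.$$
\end{lemma}
\begin{proof}
For $x,z,\vartheta>0$ and $y\ge0$, let
$$U(x,y,z,\vartheta)=z(y-x^2)+6\vartheta^{2/3}(zx^2)^{1/3}.$$
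We claim that if $zx^2\le\vartheta$ and $x',z'>0$, then
\begin{equation}\label{Uconc}
U\big(x',y+(x'-x)^2,z',\vartheta\big)\le U+U_x\,(x'-x)+U_z\,(z'-z),
\end{equation}
where $U$, $U_x$ and $U_z$ on the right are evaluated at $(x,y,z,\vartheta)$. Write $\sigma=x'/x$, $\tau=z'/z$ and $J=\tau+2\sigma-3(\tau\sigma^2)^{1/3}$. The left side of \eqref{Uconc} minus the right side equals
$$2zx^2(\sigma-1)(1-\tau)-2\vartheta^{2/3}(zx^2)^{1/3}J.$$
The AM--GM inequality gives both $J\ge0$ and
$$J-(\sigma-1)(1-\tau)=1+\sigma+\sigma\tau-3(\tau\sigma^2)^{1/3}\ge0.$$
This proves the claim.

Now put
$$\Phi_n(\vartheta)=\sum_\pm U\big(X_n^\pm,S_n^2(X^\pm),Z_n,\vartheta\big)-6\cdot2^{1/3}\vartheta.$$
By \eqref{Uconc}, $\E\Phi_n(\Theta_{n-1})\le\E\Phi_{n-1}(\Theta_{n-1})$. By concavity of $u\mapsto u^{2/3}$,
$$\sum_\pm\big(Z_n(X_n^\pm)^2\big)^{1/3}\le(2\Theta_n)^{1/3}.$$
This implies $\Phi_0(\Theta_0)\le0$. It also implies $\Phi_n(\Theta_n)\le\Phi_n(\Theta_{n-1})$, since
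$$\big(\Theta_n^{2/3}-\Theta_{n-1}^{2/3}\big)\Theta_n^{1/3}\le\Theta_n-\Theta_{n-1}.$$
Therefore $\E\Phi_N(\Theta_N)\le0$. To finish, note that $U\ge zy$ when $zx^2\le\vartheta$, and that $S_N^2(X^+-X^-)\le2S_N^2(X^+)+2S_N^2(X^-)$.
\end{proof}

The second lemma is a martingale version of the standard bound for the minimal operator (cf. \cite{CN}). We include the proof to record the constant.

\begin{lemma}\label{minimal}
Let $k>0$ and let $Y>0$ be bounded above and away from zero. Then $\hat Y=\max_n\E(Y^{-1/k}|\F_n)^{-k}$ satisfies $\E\hat Y\le(1+1/k)^k\,\E Y$.
\end{lemma}
\begin{proof}
Stopping at the first $n$ with $\E(Y^{-1/k}|\F_n)<\lambda^{-1/k}$ gives
$$\lambda^{1/k}\,\E Y^{-1/k}1_{\{\hat Y>\lambda\}}\le\Pro(\hat Y>\lambda).$$
Integrating over $\lambda>0$, we get $\E Y^{-1/k}\hat Y^{1+1/k}\le(1+1/k)\E\hat Y$. Combine this with H\"older's inequality
$$\E\hat Y\le\big(\E Y^{-1/k}\hat Y^{1+1/k}\big)^{k/(k+1)}(\E Y)^{1/(k+1)}$$
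to obtain the assertion.
\end{proof}

\begin{proof}[Proof of \eqref{main2} for $p>2$]
Let $c=[W]_{A_p}$, $\gamma=\max\{1/2,1/(p-1)\}$ and $q=p/(p-2)$. By duality, it suffices to estimate $\E S_N^2(X)gW$ for $g>0$, bounded above and away from zero, with $\|g\|_{L^q(W)}=1$. Fix $\delta>0$ and apply Lemma \ref{tri} to
$$X_n^\pm=\E\big(\max\{\pm X_N,0\}+\delta\,\big|\,\F_n\big),\qquad Z_n=\E(gW|\F_n).$$

To bound $\Theta_N$ we pass to weighted maximal functions, in the spirit of \cite{Le,CMP}. The sequences $f_n=(X_n^++X_n^-)/V_n$ and $g_n=Z_n/W_n$ are martingales under $V\,d\Pro$ and $W\,d\Pro$, respectively. By Doob's inequality, their maximal functions satisfy
$$\|f^*\|_{L^p(V)}\le p'\big\||X_N|+2\delta\big\|_{L^p(W)},\qquad \|g^*\|_{L^q(W)}\le p/2.$$
Let $Y=(f^*)^2g^*WV^2$. Since $WV^2=V^{2/p}W^{1/q}$, H\"older's inequality gives
\begin{equation}\label{EY}
\E Y\le\frac p2\,(p')^2\big\||X_N|+2\delta\big\|_{L^p(W)}^2.
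\end{equation}

If $p\le3$, put $k=(3-p)/(p-1)$; then $WV^2=W^{-k}$ and $W_nV_n^2\le c^{2\gamma}W_n^{-k}$. If $p>3$, put $k=p-3$; then $WV^2=V^{-k}$ and $W_nV_n^2\le c^{2\gamma}V_n^{-k}$. For $k>0$, in both cases,
$$Z_n(X_n^++X_n^-)^2=f_n^2g_nW_nV_n^2\le c^{2\gamma}f_n^2g_n\,\E\big((WV^2)^{-1/k}\big|\F_n\big)^{-k}\le c^{2\gamma}\hat Y.$$
Thus $\E\Theta_N\le c^{2\gamma}(1+1/k)^k\,\E Y$ by Lemma \ref{minimal}. For $k=0$ we have $\Theta_N\le cY$, so the same bound holds with $(1+1/k)^k$ read as $1$. Using \eqref{EY} and letting $\delta\to0$, we obtain \eqref{main2} with a constant $\tilde K_p$ given by
$$\tilde K_p^2=6\cdot2^{1/3}\,p\,(p')^2(1+1/k)^k.$$

It remains to check that $\tilde K_p\le K_p$. If $2<p\le3$, then $0\le k<1$ and $p=(k+3)/(k+1)$. Bernoulli's inequality gives
$$p^{-k}(1+1/k)^k\le1-k+\frac{k+1}p=\frac4{k+3}\le\frac43.$$
Since $(p')^2p^{k+1}=(p^{p'}/(p-1))^2$ and $8\cdot2^{1/3}<3.2^2$, we get $\tilde K_p\le K_p$.

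If $p>3$, put $u=1/(k+2)\in(0,1/2)$, so that $p'=1+u$. By the weighted AM--GM inequality,
$$(1+u)^2(1+1/k)^k\le(1+u+2u^2)^{1/u}\le4.$$
The last step holds because $4^u-1-u-2u^2$ is concave on $[0,1/2]$ and vanishes at both endpoints. Hence $\tilde K_p^2\le24\cdot2^{1/3}p<5.5^2p$.
\end{proof}

\section{Sharpness and the proof of Corollary \ref{rev}}\label{sharp}

\subsection{Power weights}\label{power}
We use the classical example behind Hardy's and Doob's inequalities. Let $\Omega=(0,1]$ with Lebesgue measure, and let $\F_t$ be generated by the null sets and the Borel subsets of $(e^{-t},1]$. For $0<a<1$, let $X_\infty(\omega)=\omega^{-a}$. Then $X_t(\omega)=e^{at}/(1-a)$ for $t<-\ln\omega$, and $X_t(\omega)=\omega^{-a}$ from that time on. The paths have finite variation and a single jump, so
\begin{equation}\label{SX}
S^2(X)=\frac1{(1-a)^2}+\Big(\frac a{1-a}\Big)^2X_\infty^2.
\end{equation}

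Take any $1<p<\infty$ and $c\ge1$, and let $W(\omega)=\omega^{r-1}$ with $r=r(p,c)$. On the atom $(0,e^{-t}]$ we have
$$W_tV_t^{p-1}=\frac1r\Big(\frac{p-1}{p-r}\Big)^{p-1}=c,$$
and elsewhere this product equals $1$. Hence $[W]_{A_p}=c$. Moreover, $X_\infty\in L^p(W)$ for $a<r/p$. Letting $a\uparrow r/p$ in \eqref{SX}, we see that the norm of $S$ on $L^p(W)$ is at least $r/(p-r)=C_p(c)$. This proves the sharpness of \eqref{main1}.

Now let $c\to\infty$ in \eqref{defC}. It follows that for $1<p\le3$ the constant $K_p$ in \eqref{main2} cannot be replaced by a number smaller than $p^{p'}/(p-1)$. This gives the optimality claims of Theorem \ref{mainthm}(ii) for $p\le3$.

\subsection{An alternating martingale}
For $p>3$ we adapt an example from \cite{WZ}. Fix $c>1$ and put $\beta=(1-1/c)^{1/p}$. On $\Omega=\{0,1,\dots,N\}$, let $\Pro(\{j\})$ be proportional to $\delta^j$, and let $\F_n$ be generated by $\{0\},\dots,\{n-1\}$. Define $X_N(j)=(-\beta)^{-j}$, and define $W$ by
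$$W(j)\Pro(\{j\})=\beta^{pj}/c\quad\mbox{for }j<N,\qquad W(N)\Pro(\{N\})=\beta^{pN}.$$
The integral of $W$ over the atom $\{n,\dots,N\}$ is $\beta^{pn}$. Let $\delta\to0$. On this atom, for $n<N$, we have
$$W_n/W(n)\to c,\qquad V_n/V(n)\to1,\qquad X_n\to(-\beta)^{-n}.$$
Consequently $[W]_{A_p}\to c$ and
$$\frac{S_N^2(X)(j)}{X_N(j)^2}\to\beta^{2j}+(1+\beta)^2\sum_{i=0}^{j-1}\beta^{2i}.$$
The right side tends to $(1+\beta)/(1-\beta)$ as $j\to\infty$. Each point $j<N$ contributes $1/c$ to $\E|X_N|^pW$, and the point $N$ contributes $1$. Letting $N\to\infty$, we conclude that if \eqref{main2} holds with a constant $K$ in place of $K_p$, then
$$K^2c\ge\frac{1+\beta}{1-\beta}=\coth\Big(\frac1{2p}\ln\frac c{c-1}\Big)\ge2p(c-1).$$
Letting $c\to\infty$ gives $K\ge\sqrt{2p}>K_p/4$. The proof of Theorem \ref{mainthm} is complete.

\subsection{Proof of Corollary \ref{rev}}
Let $c=[W]_{A_p}$ and assume that $S(X)\in L^p(W)$. By conditioning on the events $\{V_0\le j\}\in\F_0$, we may assume that $V$ is integrable. Then $V$ is an $A_{p'}$ weight with characteristic at most $c^{p'-1}$. By H\"older's inequality $S(X)\in L^1$, so $\sup_t|X_t|\in L^1$ by Davis' inequality.

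Let $Y$ be a bounded martingale. By \eqref{main1},
$$\E S(X)S(Y)\le C_{p'}(c^{p'-1})\|S(X)\|_{L^p(W)}\|Y_\infty\|_{L^{p'}(V)}<\infty.$$
The local martingale $XY-[X,Y]$ starts at $0$ and is dominated by the integrable variable $\sup_t|X_tY_t|+S(X)S(Y)$. Hence
$$\E X_\infty Y_\infty=\E[X,Y]_\infty\le\E S(X)S(Y).$$
Taking the supremum over bounded $Y$ with $\|Y_\infty\|_{L^{p'}(V)}\le1$ proves the inequality.

For sharpness, return to Subsection \ref{power}. Take $r=r(p',c^{p'-1})$ and $W(\omega)=\omega^{(r-1)(1-p)}$. Then $V(\omega)=\omega^{r-1}$, so $[W]_{A_p}=c$. The norm $\|X_\infty\|_{L^p(W)}$ is finite for $a<a_0=1-r/p'$ and tends to infinity as $a\uparrow a_0$. By \eqref{SX},
$$\frac{\|X_\infty\|_{L^p(W)}}{\|S(X)\|_{L^p(W)}}\to\frac{1-a_0}{a_0}=\frac r{p'-r}=C_{p'}(c^{p'-1}),$$
as required. \qed

\section{Proof of Theorem \ref{circle}}\label{LP}

We use the transference argument of \cite[Section 4]{BO2}. Let $(Z_t)$ be planar Brownian motion started at $0$, and let $\tau$ be its exit time from $\mathbb D$. Put $X_t=u_f(Z_{\tau\wedge t})$ and $W=w(Z_\tau)$. By the Markov property,
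$$W_t=u_w(Z_{\tau\wedge t}),\qquad V_t=u_{w^{1-p'}}(Z_{\tau\wedge t}),$$
so $[W]_{A_p}\le c$. The probabilistic representation of $g_*$, recalled in \cite[Section 4]{BO2}, gives
$$g_*(f)(Z_\tau)^2=\E\Big(\int_0^\tau|\nabla u_f(Z_t)|^2\,dt\,\Big|\,Z_\tau\Big)\le\E\big(S^2(X)\,\big|\,Z_\tau\big).$$
Since $p\ge2$ and $W$ is a function of $Z_\tau$, Jensen's inequality yields
$$\E\,g_*(f)(Z_\tau)^pW\le\E\,S(X)^pW.$$
The variable $Z_\tau$ is uniformly distributed on $\T$ and $X_\infty=f(Z_\tau)$. Both assertions now follow from Theorem \ref{mainthm}. \qed

\begin{thebibliography}{99}

\bibitem{BO1} R. Ba\~nuelos and A. Os\k ekowski, \emph{Weighted $L^2$ inequalities for square functions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2391--2422.

\bibitem{BO2} R. Ba\~nuelos and A. Os\k ekowski, \emph{Weighted square function estimates}, arXiv:1711.08754.

\bibitem{Bu1} D. L. Burkholder, \emph{Sharp inequalities for martingales and stochastic integrals}, Ast\'erisque \textbf{157--158} (1988), 75--94.

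\bibitem{Bu2} D. L. Burkholder, \emph{The best constant in the Davis inequality for the expectation of the martingale square function}, Trans. Amer. Math. Soc. \textbf{354} (2002), 91--105.

\bibitem{CJQW} W. Chen, Y. Jiao, X. Quan and L. Wu, \emph{Sharp weighted norm estimates for martingale square functions}, arXiv:2605.09372.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. \textbf{229} (2012), 408--441.

\bibitem{CN} D. Cruz-Uribe and C. J. Neugebauer, \emph{The structure of the reverse H\"older classes}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2941--2960.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, Amsterdam, 1982.

\bibitem{DIPTV} K. Domelevo, P. Ivanisvili, S. Petermichl, S. Treil and A. Volberg, \emph{On the failure of lower square function estimates in the non-homogeneous weighted setting}, arXiv:1705.08376.

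\bibitem{DPS} K. Domelevo, S. Petermichl and K. A. \v Skreb, \emph{Continuous sparse domination and dimensionless weighted estimates for the Bakry--Riesz vector}, J. Reine Angew. Math. (2025).

\bibitem{Le} A. K. Lerner, \emph{An elementary approach to several results on the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2829--2833.

\bibitem{Os1} A. Os\k ekowski, \emph{Best constants in Muckenhoupt's inequality}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), 889--904.

\bibitem{Os2} A. Os\k ekowski, \emph{Sharp $L^p$-bounds for the martingale maximal function}, Tohoku Math. J. \textbf{70} (2018), 121--138.

\bibitem{WZ} D. Wollgast and P. Zorin-Kranich, \emph{Weighted Davis inequalities for martingale square functions}, arXiv:2106.11279.

\end{thebibliography}

\end{document}
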